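# Chiral equivariant cohomology of spheres: which groups, and in which dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian, Linshaw and Song proved that every compact simple group acts on some sphere in infinitely many ways that have the same classical equivariant cohomology but distinct chiral equivariant cohomology. We show that a compact connected Lie group has this property exactly when its dimension is at least 2. For nonabelian groups, the actions can be chosen effective and all equal to one linear action on a maximal torus. For every simple group we determine the least dimension of the sphere up to a factor of about two. We find exactly which spheres occur for all SO(2r+1), and for SU(r), Sp(r) and SO(2r) when r is not a prime power. For SU(2), they are the spheres of dimension at least 11.

## 1. Introduction

Throughout, $G$ is a compact connected Lie group with maximal torus $T$ and Weyl group $W$. Actions are smooth, and representations are real and orthogonal unless stated otherwise. We write $S(V)$ for the unit sphere of $V$, and $S^V=V\cup\{\infty\}=S(V\oplus\mathbb R)$.

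Let $\mathbf H_G(M)=\mathbf H^*_G(\mathcal Q'(M))$ be the chiral equivariant cohomology of [LL, LLS2, LLS]. It is a vertex algebra graded by degree and weight, with pieces $\mathbf H^p_G(M)[w]$. Isomorphisms are understood to preserve both gradings.

Let $\mathcal N(G)$ be the set of $n$ such that $S^n$ carries infinitely many $G$-actions with isomorphic graded algebras $H_G^*(S^n;\mathbb C)$ and pairwise non-isomorphic $\mathbf H_G(S^n)$.

### Previous results

The main theorem of Lian, Linshaw and Song [LLS, Theorem 1.7] says that $\mathcal N(G)\neq\emptyset$ for simple $G$. Its proof uses Oliver's existence theorem for actions on disks [Ol1] and does not specify the dimension. Pulling back along a simple quotient gives examples for other nonabelian groups, but these have a kernel of positive dimension.

I know of no later improvement. Linshaw's subsequent paper [Li] concerns $\mathbf H_{SU(2)}(\mathrm{pt})$. Minimal dimensions have been studied for a different problem, fixed-point-free actions on disks and acyclic manifolds [Ol2, Ya].

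### New results

**Theorem A.** *The set $\mathcal N(G)$ is nonempty if and only if $\dim G\ge2$. More precisely:*

1. *Suppose $G$ has a simple normal subgroup of dimension $g$ and a faithful representation of dimension $f$. For every $n\ge g^2+g-1+f$, there are infinitely many effective $G$-actions on the standard $S^n$ such that:*
   - *all restrict to the same linear action of $T$;*
   - *their Borel constructions are homotopy equivalent over $BG$, their rings $H_G^*(S^n;\mathbb Z)$ are isomorphic, and their rings $K_G^*(S^n)$ are isomorphic;*
   - *the numbers $\dim\mathbf H^0_G(S^n)[2]$ are pairwise distinct.*
2. *If $G$ is a torus of rank $r\geq2$, then every $n\ge2r+5$ lies in $\mathcal N(G)$. The actions can be chosen linear and effective, with isomorphic integral equivariant cohomology.*
3. *If $\dim G\le1$, then $\mathcal N(G)=\emptyset$.*

Call a representation $V$ **admissible** if $V^G=0$, $V^T\ne0$, and the sizes of the $W$-orbits in $V^T\setminus\{0\}$ have greatest common divisor 1. Let $d(G)$ be the least dimension of an admissible representation.

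**Theorem B.** *Let $G$ be simple of dimension $g$. Then $\mathcal N(G)$ contains every $n\ge 2d(G)+1$ and no $n<d(G)$. Moreover $2d(G)+1\le g^2+g-1$. If $r\ge4$ is a prime power, then $d(SU(r))\ge\binom r2\binom{r-2}2$.*

**Theorem C.** *Let $G$ be locally isomorphic to a group in the table. Then $\mathcal N(G)=\{n:n\ge n_0\}$.*

| Group | Condition | $n_0$ |
|---|---|---|
| $SO(2r+1)$ | $r\ge1$ | $4r^2+6r+1$ |
| $SU(r)$ | $r\ge6$, not a prime power | $2r^2-1$ |
| $Sp(r)$ | $r\ge6$, not a prime power | $4r^2-2r-1$ |
| $SO(2r)$ | $r\ge6$, not a prime power | $4r^2+2r-1$ |

*In particular, $\mathcal N(SU(2))=\mathcal N(SO(3))=\{n: n\ge11\}$.*

Thus the least dimension for $SU(r)$ has order $r^4$ when $r$ is a prime power, and equals $2r^2-1$ otherwise. The actions attaining the bounds in Theorems B and C factor through the adjoint group. I do not determine the exact least dimension for groups outside Theorem C.

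### Sources of the methods

The construction is a single explicit surgery, followed by connected sums. It uses a self-map of a representation sphere modelled on the Becker–Gottlieb transfer [BG]. Building unusual actions from equivariant self-maps goes back to Conner, Floyd, Montgomery and the Hsiangs; see [HH] and [Br, I.8]. Connected sums are used as in [LLS].

The lower bounds follow the approach of the Hsiangs and Straume [Hs, St], which combines Smith theory with reflection groups. I do not claim that method as new.

## 2. Background

Put $\mathbf A_G=\mathbf H_G(\mathrm{pt})$. A subscript $+$ denotes the part of positive weight. We use the following published facts.

**(F1)** The functor $\mathbf H_G$ is contravariant and $G$-homotopy invariant. Its weight zero part is $H_G^*(-;\mathbb C)$. It is unchanged on replacing $G$ by a finite connected cover. It has Mayer–Vietoris sequences for invariant open sets, induced by short exact sequences of complexes. [LLS, Lemma 1.9, Theorems 2.3 and 3.2]

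**(F2)** If a closed connected normal subgroup $K$ acts trivially, then $\mathbf H_G(M)=\mathbf A_K\otimes\mathbf H_{G/K}(M)$. This comes from a natural decomposition of complexes. For the trivial group, $\mathbf H(M)=H^*(M)$. [LLS, Lemma 1.8 and §4]

**(F3)** If $G$ acts on $G/H$ with finite kernel, then $\mathbf H_G(G/H)_+=0$. [LLS, Theorem 1.4]

**(F4)** If $G$ is simple or a circle, restriction is an isomorphism $\mathbf H_G(M)_+\to(\mathbf A_G)_+\otimes H^*(M^G)$. [LLS, Theorems 1.6 and 7.8]

**(F5)** The space $\mathbf A^p_G[w]$ is finite-dimensional and vanishes for $p<-2w$; both statements already hold for the defining complex. For simple $G$, the Virasoro class in $\mathbf A_G^0[2]$ is nonzero [LL, Corollary 7.17]. For a torus, $\mathbf H_T(M)$ is a supercommutative algebra with derivation $\partial$. Moreover $\mathbf A_T=\mathbb C[\partial^kx_i:k\ge0]$, where $H^*(BT)=\mathbb C[x_1,\dots,x_r]$. [LL, Theorem 6.1; LLS, §7.4]

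A **mod $p$ sphere** is a closed $j$-manifold with the mod $p$ homology of $S^j$. It is a rational homology sphere. Hence it is orientable, and it is connected if $j>0$. A group is **$p$-toral** if its identity component is a torus and its component group is a finite $p$-group. Smith theory [Br, Chapter III] says that the fixed set of a $p$-toral group on a mod $p$ sphere is empty or a mod $p$ sphere.

We also use equivariant smoothing, tubular neighbourhoods and isotopy extension [Br, Chapter VI].

Suppose $G$ acts on $M=S^n$ with a fixed point $x$, and put $E=T_xM$. Collapsing the complement of a small invariant ball gives a $G$-map
$$c:M\to S^E$$
of degree $\pm1$, which we take to be smooth. It is a homotopy equivalence. It therefore induces an equivalence of Borel constructions over $BG$ and an isomorphism on $H_G^*(-;\mathbb Z)$.

## 3. The construction

**Lemma 3.1.** *If $V$ is admissible, there is a smooth $G$-map $\phi:S^V\to S^V$ with $\phi(0)=\phi(\infty)=\infty$ that is smoothly $T$-homotopic to the identity.*

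*Proof.* Let $a\in V^T\setminus\{0\}$. Conjugacy of maximal tori in $G_a$ gives $Ga\cap V^T=Wa$. For small $\varepsilon$, let $\pi$ be the nearest-point projection from the open $\varepsilon$-neighbourhood of $Ga$ onto $Ga$. Define
$$\phi_a(v)=\frac{v-\pi(v)}{\varepsilon-|v-\pi(v)|}$$
on this neighbourhood, and $\phi_a(v)=\infty$ elsewhere. This is a $G$-map, equal to $\infty$ outside a compact subset of $V\setminus\{0\}$.

The neighbourhood meets $V^T$ in disjoint balls centred at the points of $Wa$. Each ball maps onto $V^T$ by an orientation-preserving homeomorphism. So $\phi_a$ has degree $|Wa|$ on $S^{V^T}$.

Precomposing with $v\mapsto v/|v|^2$ reverses the sign of this degree. After rescaling, finitely many such maps are supported in disjoint spherical shells. They then combine into one map, whose degree is the sum of their degrees. By admissibility we obtain a $G$-map $\phi$ of degree 1 on $S^{V^T}$, with $\phi(0)=\phi(\infty)=\infty$.

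Choose a homotopy from $\phi$ to the identity on $S^{V^T}$. The rest of $S^V$ is built from $T$-cells $T/H\times D^i$ with $H\neq T$. Such a cell lies in $S^{V^H}$, and $\dim T/H\geq1$. Hence $i<\dim V^H$ and $\pi_i(S^{V^H})=0$. The homotopy therefore extends equivariantly over every cell.

Finally, smooth $\phi$ within its $G$-homotopy class, and then smooth the $T$-homotopy. The values of $\phi$ at $0$ and $\infty$ do not change, because the $G$-fixed set is discrete. ∎

**Proposition 3.2.** *Let $V$ be admissible, let $U$ be any representation, and put $E=V\oplus V\oplus\mathbb R\oplus U$. For each $k\ge1$ there is a $G$-manifold $M_k$ such that:*

1. *$M_k$ is $T$-equivariantly diffeomorphic to $S^E$;*
2. *$M_k$ has a $G$-fixed point with tangent representation $E$;*
3. *$M_k^K$ has at least $k+1$ components for every closed subgroup $K$ with $V^K=0$.*

*Proof.* Put $B=V\oplus\mathbb R$, $S=S(B)=S^V$ and $S'=S(B\oplus\mathbb R\nu\oplus U)$, where $\nu$ is a $G$-fixed unit vector. For a smooth $T$-map $\psi:S\to S$, consider the embedding
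$$S\to S\times S',\qquad s\mapsto(\psi(s),s).$$
Frame its normal bundle by sending $(b,u)\in B\oplus U$ to the class of
$$\bigl(b-\langle b,\psi(s)\rangle\psi(s),\ \langle b,\psi(s)\rangle\nu+u\bigr).$$
This is an equivariant trivialisation, because $T_{\psi(s)}S\oplus\mathbb R\nu\oplus U$ is complementary to the tangent space of the embedded sphere.

Let $M(\psi)$ be the result of surgery: remove $S(B)\times D(B\oplus U)$ and insert $D(B)\times S(B\oplus U)$. It is a $T$-manifold, and it is a $G$-manifold when $\psi$ is a $G$-map.

We first identify $M(\mathrm{id})$. Put $b^\perp=b-\langle b,s\rangle s$. Modulo the tangent vector $(b^\perp,b^\perp)$, the framing is
$$(0,\,-b^\perp+\langle b,s\rangle\nu+u).$$
Let $R_s$ be the rotation that sends $s\mapsto\nu$ and $\nu\mapsto-s$, and fixes their orthogonal complement. The equivariant diffeomorphism $(s,y)\mapsto(s,R_sy)$ carries the embedded sphere to $S\times\{\nu\}$. It carries the framing to the constant framing $(0,-b+u)$. Hence
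$$M(\mathrm{id})\cong S(B)\times D(B\oplus U)\ \cup\ D(B)\times S(B\oplus U)=S(B\oplus B\oplus U)=S^E.$$

Now take $\phi$ from Lemma 3.1. Its $T$-homotopy to the identity gives a $T$-isotopy of framed embeddings. So the $G$-manifold $M(\phi)$ is $T$-diffeomorphic to $S^E$.

Suppose $V^K=0$. Then
$$(S\times S')^K=\{0,\infty\}\times(S')^K,$$
and $(S')^K$ is a sphere of positive dimension. Since $\phi(0)=\phi(\infty)=\infty$, the embedded sphere meets this set in just two points, both in $\{\infty\}\times(S')^K$. Using a thin tube for the surgery, we see that $\{0\}\times(S')^K$ remains a component of $M(\phi)^K$, and that there is at least one other component. The points of $\{0\}\times(S')^G$ have tangent representation $E$.

Choose $k$ distinct fixed points of $S^E$, which is possible because $E^G\ne0$. At each, form the equivariant connected sum with a copy of $M(\phi)$, using a point of $\{0\}\times(S')^G$. Call the result $M_k$.

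Property 2 is clear. Each copy contributes an additional component of the $K$-fixed set, which gives property 3. As a $T$-manifold, each copy is a linear sphere. Connected sum with a linear sphere replaces a linear disk by a linear disk, which gives property 1. ∎

For example, take $G=SO(3)$, $U=0$, and let $V$ be the traceless symmetric $3\times3$ matrices. We obtain actions on $S^{11}$ with arbitrarily many fixed circles, all linear on $SO(2)$.

## 4. Nonabelian groups

Fact (F4) does not apply to a general nonabelian group. The following proposition replaces it.

**Proposition 4.1.** *Let $G=G_1\times K$ with $G_1$ simple, and let $M$ be a closed $G$-manifold. Each $\mathbf H_G^p(M)[w]$ is finite-dimensional. Restriction to $M^{G_1}$, followed by projection using (F2), gives a surjection*
$$\rho:\mathbf H_G(M)\to(\mathbf A_{G_1})_+\otimes\mathbf H_K(M^{G_1}).$$

*Proof.* We use an induction principle. By equivariant Morse theory [Wa], $M$ is built from finitely many equivariant handles. Each handle retracts to an orbit in $M$. Its attaching region retracts to a closed invariant submanifold of smaller dimension.

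Consider a property that is invariant under $G$-homotopy equivalence and passes from two invariant open sets and their intersection to their union. By induction on dimension and on the number of handles, it holds for $M$ if it holds for $\emptyset$ and for every orbit in $M$.

Together with (F1)–(F3) and (F5), this proves finite-dimensionality, which is also stated in [LLS, §5.1]. It also proves the following, for any compact connected group:

$(*)$ If the action on every orbit of a closed manifold has finite kernel, its chiral equivariant cohomology vanishes in positive weight.

Let $Z$ be a closed manifold on which $G_1$ acts freely and $K$ acts trivially. Stiefel manifolds provide such $Z$ with arbitrarily high connectivity. We claim that
$$(\mathrm{pr}^*,\rho):\mathbf H_G(M)\to\mathbf H_G(M\times Z)\ \oplus\ \bigl((\mathbf A_{G_1})_+\otimes\mathbf H_K(M^{G_1})\bigr)$$
is bijective in any given bidegree once $Z$ is sufficiently connected. This implies that $\rho$ is surjective.

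Both components come from natural chain maps. By the five lemma and the induction principle, it suffices to prove the claim when $M$ is an orbit.

Let $L$ be the identity component of the kernel of $K$ on $M$. By (F2), the map is the identity of $\mathbf A_L$ tensored with the corresponding map for $G/L$. In each weight the degrees of $\mathbf A_L$ are bounded below, so we may assume $L=1$.

A connected normal subgroup of $G$ either contains $G_1$ or lies in $K$. Hence the action on every orbit of $M\times Z$ has finite kernel. By $(*)$,
$$\mathbf H_G(M\times Z)=H_G^*(M\times Z).$$
So $\mathrm{pr}^*$ kills positive weight. In weight zero it is bijective in a range of degrees that grows with the connectivity of $Z$. It remains to check that $\rho$ is bijective on $\mathbf H_G(M)_+$.

If $G_1$ acts nontrivially on the orbit $M$, then $M^{G_1}=\emptyset$, and $\mathbf H_G(M)_+=0$ by (F3). If $G_1$ acts trivially, then (F2) and (F3) give $\mathbf H_K(M)=H_K^*(M)$ and $\mathbf H_G(M)_+=(\mathbf A_{G_1})_+\otimes H_K^*(M)$. On this space $\rho$ is the identity. ∎

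**Proof of Theorem A(1).** Let $G_1$ be the simple normal subgroup. Let $V$ be the traceless symmetric endomorphisms of its real Lie algebra. Then $V^{G_1}=0$ and
$$2\dim V+1=g^2+g-1.$$
The traceless part of the orthogonal projection onto $\operatorname{Lie}(T\cap G_1)$ is a nonzero $W$-fixed vector of $V^T$. Thus $V$ is admissible.

Take $U$ to be a faithful representation of dimension $f$, plus enough trivial summands to make $\dim E=n$. The actions $M_k$ of Proposition 3.2 are effective, since $E$ is faithful. Transport them to $S^E$ by the $T$-diffeomorphisms. They then all restrict to the same linear $T$-action.

The collapse maps $M_k\to S^E$ identify the Borel constructions and the integral equivariant cohomology. They are also $T$-homotopy equivalences, since the collapsed set is a linear $T$-disk. For compact connected $G$, the functor $K_G^*$ is a natural retract of $K_T^*$ [At]. Hence these maps induce isomorphisms on $K_G^*$.

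Pass to a finite cover that splits off the simple factor. Propositions 3.2 and 4.1, together with (F5), give
$$\infty>\dim\mathbf H_G^0(M_k)[2]\ \ge\ \dim\mathbf A^0_{G_1}[2]\cdot\dim H^0(M_k^{G_1})\ \ge\ k+1.$$
These dimensions are therefore pairwise distinct along a subsequence. ∎

For simple $G$, the same argument works with any admissible $V$ and with $U$ a trivial representation. It gives
$$n\in\mathcal N(G)\quad\text{for all }n\ge2\dim V+1.\tag{4.1}$$

## 5. Tori

**Proof of Theorem A(2).** Let $V$ be a complex representation of $T$ with $V^T=0$. Let $e\in R=\mathbb C[x_1,\dots,x_r]$ be the product of its weights. Take $M=S^{V\oplus\mathbb R^j}$ with $j\geq1$ and $n=\dim M>2$.

Let $u$ be the Thom class. The Euler class of $V\oplus\mathbb R^j$ vanishes, so
$$H_T^*(M;\mathbb Z)=H^*(BT;\mathbb Z)[u]/(u^2),\qquad\deg u=n.$$
This ring depends only on $n$. On the fixed sphere $F=S^j$ we have $u|_F=ev$, where $v$ generates $H^j(F)$.

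We show that $\mathbf H_T(M)$ determines $e$, up to a scalar and a linear change of variables.

Cover $M=S(V\oplus\mathbb R^{j+1})$ by
$$U_0=M\setminus S(V)\simeq F,\qquad U_1=M\setminus F\simeq S(V).$$
The class $e$ vanishes on $U_1$, so it annihilates $\mathbf H_T(U_1)$ and $\mathbf H_T(U_0\cap U_1)$. The Mayer–Vietoris sequence is $R$-linear. It follows that $e^2$ annihilates the kernel of
$$\mathbf H_T(M)\to\mathbf A_T\otimes H^*(F).$$
The target is torsion-free over $R$. So the kernel is exactly the $R$-torsion.

For $h\in R$, the element $h\,\partial u-(\partial h)u$ restricts to $(h\,\partial e-e\,\partial h)v$. This vanishes exactly when $h/e$ is constant. Therefore
$$\mathbb Ce=\{h\in R:\ h\,\partial u-(\partial h)u\text{ is }R\text{-torsion}\}.$$
The right side is intrinsic to the bigraded vertex algebra. Indeed, $R$ is generated by the elements of degree 2 and weight 0. The line $\mathbb Cu$ consists of the square-zero elements of degree $n$ and weight 0.

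Now let $V_k$, for $k\ge2$, have weights
$$x_1,\ \dots,\ x_r,\ x_1+x_2,\ x_1+kx_2,$$
where the $x_i$ form a basis of the character lattice. Take $j=n-2r-4\geq1$. These actions are effective.

Exactly one plane contains four of the linear factors of $e$. The cross-ratios of those four factors are
$$k,\quad \frac1k,\quad 1-k,\quad \frac1{1-k},\quad \frac k{k-1},\quad \frac{k-1}k.$$
The largest is $k$. So the vertex algebra determines $k$. ∎

## 6. A finiteness criterion

Call an action on $M=S^n$ **tame** if $M^G$ is empty, a point, or a rational homology sphere.

**Lemma 6.1.** *Let $G$ be simple or a circle. If every $G$-action on $S^n$ is tame, then $n\notin\mathcal N(G)$.*

*Proof.* If $M^G=\emptyset$, then $\mathbf H_G(M)=H_G^*(M)$ by (F4), so the classical cohomology determines it.

Otherwise consider a collapse map $c:M\to S^E$. The map $c^*$ is bijective in weight zero. By (F4), in positive weight it is the identity of $(\mathbf A_G)_+$ tensored with the map on the cohomology of the fixed sets. If $M^G$ is a rational homology sphere, $c^*$ is therefore an isomorphism. If $M^G$ is a point, $c^*$ is surjective with kernel $(\mathbf A_G)_+\otimes H^0(\{\infty\})$.

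So each $E$ gives at most two isomorphism classes. A simple group has finitely many representations of dimension $n$, which settles that case.

For the circle, Smith theory excludes a single fixed point. Put $j=\dim E^G$. Restriction embeds $\mathbf H_G(S^E)$ in $\mathbf A_G\otimes H^*(S^j)$. Its image is everything in positive weight. In weight zero the image is
$$\mathbb C[x]\oplus x^{(n-j)/2}\mathbb C[x]\,v,$$
where $v$ generates $H^j(S^j,\infty)$. This depends only on $n$ and $j$. ∎

**Proof of Theorem A(3).** Every circle action on a sphere is tame by Smith theory. The trivial group has only one action. ∎

**Lemma 6.2.** *Let $x\in M^G$. Suppose that, for some closed subgroup $H$, the set $M^H$ is a mod $p$ sphere and $(T_xM)^H=(T_xM)^G$. Then the action is tame.*

*Proof.* If $M^H$ has dimension zero, it has two points, and $M^G$ has one or two. Otherwise $M^H$ is connected. The component of $M^G$ through $x$ is a closed submanifold of the same dimension, so $M^G=M^H$. ∎

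We need one weight estimate. Recall that a dominant weight below $\lambda$ in the dominance order is a weight of the complex irreducible representation with highest weight $\lambda$.

**Lemma 6.3.** *Let $r\ge4$. A complex irreducible representation of $SU(r)$ that has a zero weight is trivial, adjoint, or of dimension at least $\binom r2\binom{r-2}2$.*

*Proof.* Its highest weight is an integer vector $\lambda_1\ge\dots\ge\lambda_r$ with sum zero. The partial sums $s_i$ form a concave integer sequence with $s_0=s_r=0$.

If all $s_i\le1$, the representation is trivial or adjoint. Otherwise $s_i\ge\min(i,2,r-i)$ for all $i$. Then $(1,1,0,\dots,0,-1,-1)$ is a weight, and its Weyl orbit has the stated size. ∎

**Proof of Theorem B.** The upper bounds were proved in §4.

Let $n<d(G)$, and consider an action on $M=S^n$ with a fixed point $x$. Write $T_xM=\mathbb R^j\oplus V$ with $V^G=0$. Since $V$ is not admissible, some prime $p$ divides the size of every $W$-orbit in $V^T\setminus\{0\}$. A Sylow $p$-subgroup of $W$ therefore fixes no nonzero vector of $V^T$.

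Its preimage $H\subset N_G(T)$ is $p$-toral and satisfies $V^H=0$. By Smith theory and Lemma 6.2, the action is tame. Lemma 6.1 gives $n\notin\mathcal N(G)$.

Finally, let $r\geq4$ be a power of $p$. Let $V$ be a representation of $G=SU(r)$ with $V^G=0$ and $\dim V<\binom r2\binom{r-2}2$. By Lemma 6.3, $V^T$ is a sum of copies of the standard $(r-1)$-dimensional representation of $S_r$. Every Sylow $p$-subgroup contains an $r$-cycle, which fixes no nonzero vector. So $p$ divides every orbit size, and $V$ is not admissible. ∎

## 7. Classical groups

Consider a matrix group $SO(m)$, $SU(m)$ or $Sp(m)$ from Theorem C. Let $J$ be its conjugation representation on traceless Hermitian $m\times m$ matrices over $\mathbb R$, $\mathbb C$ or $\mathbb H$, respectively. It factors through the adjoint group. In every row of the table,
$$n_0=2\dim J+1.$$

The representation $J$ is admissible. For $SO(2r+1)$, the traceless part of the projection onto the $T$-fixed line is fixed by $W$. In the other cases, the traceless parts of projections onto $T$-invariant coordinate subspaces give $W$-orbits of sizes $\binom ri$ for $0<i<r$. These have greatest common divisor 1 when $r$ is not a prime power.

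By (4.1) and Lemma 6.1, Theorem C follows from the next statement.

**Proposition 7.1.** *For these groups, every action on a sphere of dimension $n\le2\dim J$ is tame.*

We may take $G$ simply connected. Define a 2-toral subgroup $P$ containing the centre as follows:

- for $\mathrm{Spin}(m)$, the preimage of the diagonal matrices of $SO(m)$;
- for $SU(m)$, the diagonal torus;
- for $Sp(m)$, the diagonal matrices with entries in $U(1)\cup \mathbf jU(1)$.

Let $N$ be generated by $P$ and the (lifts of) signed permutation matrices in the group. Then $N/P\cong S_m$. The space $J^P$ consists of the real traceless diagonal matrices, and is the standard representation of $S_m$.

**Lemma 7.2.** *Except for $G=\mathrm{Spin}(3)$, the only nontrivial irreducible representation of dimension at most $2\dim J$ with a nonzero $P$-fixed vector is $J$.*

*Proof.* It suffices to consider complex irreducible representations. Since $P$ contains the centre, the highest weight $\lambda$ lies in the root lattice.

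For $SU(r)$, apply Lemma 6.3. For $r\ge6$ we have $\binom r2\binom{r-2}2>2(r^2-1)$.

For $Sp(r)$ and $SO(2r)$, the vector $\lambda$ is integral with even sum. If $\sum|\lambda_i|=2$, the representation is $J$ or the adjoint representation, and the latter has no $P$-fixed vector. If $\sum|\lambda_i|\ge4$, then $\lambda$ dominates $(1,1,1,1,0,\dots,0)$. For $r\geq6$, the dimension is then at least
$$16\tbinom r4\ge8r(r-1)>2\dim J.$$

For $SO(2r+1)$, the vector $\lambda$ is integral. If $\lambda_1=1$, the representation is $\Lambda^i\mathbb C^{2r+1}$ with $1\le i\le r$, which has no $P$-fixed vector. The weight $2e_1$ gives $J$. Every remaining nonzero $\lambda$ dominates $2e_1+e_2$.

For $r\ge3$, count the Weyl orbits of the weights $2e_1+e_2$, $e_1+e_2+e_3$, $2e_1$, $e_1+e_2$, $e_1$ and $0$. They give dimension at least
$$6r^2-2r+1+8\tbinom r3>4r^2+6r=2\dim J.$$

For $r=2$, the remaining weights arise by adding a dominant weight to $(3,0)$, $(2,1)$ or $(2,2)$. By Weyl's formula their dimensions are at least $30$, $35$ or $35$, respectively. All exceed $2\dim J=28$. ∎

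**Lemma 7.3.** *Let $S_m$, with $m\ge3$, act on a mod 2 sphere $\Sigma$. Suppose that at some fixed point the tangent representation is the standard representation plus a trivial one. Then $\Sigma^{S_m}$ is a mod 2 sphere.*

*Proof.* Use mod 2 coefficients, and put $q=\dim\Sigma$. The fixed set of a transposition is a mod 2 sphere of codimension one, so it separates $\Sigma$. Thus the action is generated by reflections in the sense of Davis.

By [Da1], such an action has a strict fundamental chamber $Q$, which is a manifold with corners. Its boundary is the union of the mirrors $Q_s=Q\cap\Sigma^s$, where $s$ runs over a set $\mathcal S$ of Coxeter generators. For $I\subset\mathcal S$, put
$$Q^I=\bigcup_{s\in I}Q_s,\qquad Q_I=\bigcap_{s\in I}Q_s.$$
Davis's homology formula [Da2] is
$$H_*(\Sigma)\cong\bigoplus_{w\in S_m}H_*(Q,Q^{I(w)}),\qquad I(w)=\{s:\ell(ws)<\ell(w)\}.$$

Every subset $I$ occurs as $I(w)$: take the longest element of $\langle I\rangle$. The nonzero groups $H_0(Q)$ and $H_q(Q,\partial Q)$ already exhaust $H_*(\Sigma)$. Hence $Q$ is acyclic, $Q^I$ is acyclic for $\emptyset\ne I\ne\mathcal S$, and $Q^{\mathcal S}$ has the homology of $S^{q-1}$.

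If $Q_{I'}$ is acyclic for every nonempty proper subset $I'$ of $I$, then Mayer–Vietoris gives
$$\widetilde H_i(Q^I)\cong\widetilde H_{i-|I|+1}(Q_I).$$
By induction on $|I|$, all proper intersections are acyclic. So $Q_{\mathcal S}=\Sigma^{S_m}$ has the homology of a sphere. ∎

**Proof of Proposition 7.1.** Assume there is a fixed point $x$. Apart from the cases for $\mathrm{Spin}(3)$ treated in §8, Lemma 7.2 gives
$$T_xM=\mathbb R^j\oplus J^{\oplus a}\oplus U,\qquad U^P=0,\quad a\le2.$$

If $a=0$, apply Lemma 6.2 with $H=P$.

If $a=1$, apply Lemma 7.3 to $M^P$. It shows that $M^N$ is a mod 2 sphere. Then apply Lemma 6.2 with $H=N$.

If $a=2$, then $T_xM=J\oplus J$. The centre acts trivially on $T_xM$, hence on $M$. We pass to the adjoint group, keeping the notation $G,T,P,N$.

*We claim that $M^h$ is connected for every $h\in G$ of finite order.* By conjugacy, assume $h\in T$.

The character lattice of $T$ is the root lattice, a sublattice of $\mathbb Z^r$. The weights of $J$ are among
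$$0,\quad \pm e_i,\quad \pm2e_i,\quad \pm e_i\pm e_j.$$
The quotient of $\mathbb Z^r$ by any set of such vectors has no odd torsion. Indeed, after eliminating generators using relations $e_i=\pm e_j$, only relations $e_i=0$ and $2e_i=0$ remain. Consequently, the component group of the common kernel in $T$ of any set of weights is a 2-group.

First suppose $h$ has odd order. Let $T_h$ be the identity component of the common kernel of the weights that are trivial on $h$. Then $h\in T_h$ and $J^h=J^{T_h}$.

We prove $M^h=M^{T_h}$ by induction on the number of primes dividing the order of $h$. The case $h=1$ is clear. Write $h=h'h''$, where $h''\neq1$ is the $p$-part of $h$. By induction $M^{h'}$ is the fixed set of a torus, hence a mod $p$ sphere. So $M^h=(M^{h'})^{h''}$ is a mod $p$ sphere. It contains $M^{T_h}$, and both have dimension $2\dim J^h>0$. They are therefore equal.

For general $h$ of finite order, split off the 2-part in the same way. Then $M^h$ is a mod 2 sphere of positive dimension. This proves the claim.

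Let $H$ be generated by $P$ and a lift $\sigma\in N$ of an $m$-cycle. Then $J^H=0$. Let $y\in M^H$. For $h\in H$ of finite order, the connected set $M^h$ contains $x$ and $y$. So $h$ has the same trace on $T_xM$ and $T_yM$. Elements of finite order are dense in $H$, so these two $H$-representations are isomorphic.

Thus $(T_yM)^H=0$ for every $y\in M^H$, and $M^H=(M^P)^\sigma$ is finite. Its cardinality is the Lefschetz number of the periodic diffeomorphism $\sigma$ of the rational homology sphere $M^P$. This number is at most 2. Hence $M^G$ has one or two points, and the action is tame. ∎

## 8. The remaining cases in rank one

Let $G=SU(2)$ act on $M=S^n$, with $n\le10$ and with a fixed point $x$. Let $\mathcal H_l$ be the space of harmonic polynomials of degree $l$ on $\mathbb R^3$; it has dimension $2l+1$. Here $J=\mathcal H_2$. The proof in §7 applies unless $T_xM$ contains $\mathcal H_3$ or $\mathcal H_4$.

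If it contains $\mathcal H_3$, the remaining summands are trivial or $\mathcal H_1$. The 2-toral group $N_G(T)$ fixes no nonzero vector of $\mathcal H_l$ for odd $l$. So Lemma 6.2 applies.

It remains to treat
$$T_xM=\mathcal H_4\oplus\mathbb R^j,\qquad j\in\{0,1\}.$$
The action factors through $SO(3)$, which we now call $G$. Then $P$ is the Klein four-group and $N$ is the octahedral group. Put
$$F=M^G,\qquad X=M^T,\qquad Y=M^N.$$

By Smith theory, $X\cong S^{j+1}$. Since $X$ is connected, all points of $F$ have the same tangent representation of $T$, and hence of $G$.

The $P$-invariant quartics form two copies of the permutation representation of $S_3$, and the $P$-invariant quadratics form one. So $\mathcal H_4^P$ is the permutation representation. Lemma 7.3 gives $Y\cong S^{j+1}$.

The set $F$ is a hypersurface in each of $X$ and $Y$. If it is connected, it is a point or a circle, and the action is tame. Assume from now on that it is disconnected.

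### Two embeddings of $Y$

Let $\xi$ be a unit vector on the axis of $T$. Write $\mathcal H_4^T=\mathbb Ra$, with $a(\xi)=1$. We have $\mathcal H_4^N=\mathbb Ro$, where
$$o=z_1^4+z_2^4+z_3^4-\tfrac35(z_1^2+z_2^2+z_3^2)^2.$$
For $l=3,4$, choose $g_l\in G$ taking an $l$-fold axis of $N$ to the axis of $T$. Evaluating $o$ at $(1,0,0)$ and at $(1,1,1)/\sqrt3$ gives
$$(g_4o)(\xi)=\tfrac25>0,\qquad(g_3o)(\xi)=-\tfrac4{15}<0.\tag{8.1}$$

Fix $l\in\{3,4\}$. Let $C_l\subset T$ be cyclic of order $l$, and put $\Sigma=M^{C_l}$. This is a rational homology sphere of dimension $j+3$ containing $g_lY$. The circle $T$ acts on it with fixed set $X$, of codimension two.

At the other points, the finite isotropy groups act by rotations on slices of dimension 2 or 3. Hence $\Delta=\Sigma/T$ is a compact connected orientable topological $(j+2)$-manifold with boundary $X$. Since the orbits are connected, $\pi_1(\Sigma)\to\pi_1(\Delta)$ is onto [Br, II.6]. Thus $H_1(\Delta;\mathbb Q)=0$.

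The map $y\mapsto Tg_ly$ embeds $Y$ in $\Delta$. Indeed, $N$ is a maximal closed subgroup of $G$ and is its own normaliser. So every point of $Y\setminus F$ has isotropy group $N$, and distinct points of $Y$ lie in distinct $G$-orbits. The image meets $X$ exactly in $F$.

Near a point of $F$, use a linear $G$-chart. We have $\mathcal H_4^{C_l}=\mathbb Ra\oplus\mathbb C$, and the first coordinate is evaluation at $\xi$. So $\Delta$ is locally a half-plane times $\mathbb R^j$.

In the half-plane, $X$ consists of the two boundary rays. By (8.1), $Y$ consists of two distinct interior rays, one on each side of the vertical. These cut the half-plane into two outer wedges and a middle wedge. Call a ray of $X$ and a ray of $Y$ **$l$-adjacent** if they bound the same outer wedge.

By (8.1), the ray $\mathbb R_+a$ is 4-adjacent to $\mathbb R_+o$ and 3-adjacent to $\mathbb R_-o$. Thus *each ray of $X$ is 4-adjacent to one ray of $Y$ and 3-adjacent to the opposite ray.*

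### A separation argument

**Claim.** *If two rays of $X$ lie in the same component of $X\setminus F$, then their $l$-adjacent rays lie in the same component of $Y\setminus F$.*

Attach an external open collar to $\Delta$. Since $H_1(\Delta;\mathbb Q)=0$, the connected orientable hypersurface $Y$ divides the enlarged manifold into two components. Its two local sides lie in different components.

The collar is connected, and it lies on the same side as all the outer wedges. Therefore all the middle wedges lie in the other component. This component is a connected subset $\Omega$ of $\Delta\setminus Y$.

Let $D$ be a component of $Y\setminus F$. At any point of $F$, it contains at most one of the two rays. For $j=1$ this is the Jordan curve theorem. For $j=0$ it holds because $|F|\geq2$.

So $\overline D$ is a properly embedded orientable hypersurface of $\Delta$. Again $H_1(\Delta;\mathbb Q)=0$ implies that its two local sides lie in different components of $\Delta\setminus\overline D$.

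The local picture now shows that $\overline D$ separates a ray of $X$ from $\Omega$ exactly when the $l$-adjacent ray lies in $D$. Being separated from $\Omega$ by $\overline D$ is constant on each component of $X\setminus F$. This proves the claim.

Since $F$ is disconnected, some component of $X\setminus F$ borders two distinct components $F_1,F_2$ of $F$. Apply the claim for $l=4$ and for $l=3$. We obtain two distinct components of $Y\setminus F$, each bordering both $F_1$ and $F_2$.

If $Y=S^2$, this is impossible: the two components lie on opposite sides of the circle $F_1$, whereas $F_2$ lies on one side. If $Y=S^1$, the closures of the two arcs cover $Y$, so $F$ consists of two points and the action is tame.

This completes the proofs of Proposition 7.1 and Theorem C. ∎
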